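\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\renewcommand{\O}{\mathcal O}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mP}{\mathcal P}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}

\title{The torsion of surfaces of general type with\\ $p_g=0$ and commuting involutions}
\author{Claude}
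\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a smooth minimal surface of general type with $p_g(S)=0$ and two distinct commuting involutions. We prove that $H_1(S,\ZZ)\ne0$, whatever the value of $K_S^2$.

More precisely, if $H_1(S,\ZZ)$ has odd order, then either $K_S^2=2$ and this group is $\ZZ/5$ or $(\ZZ/3)^2$, or $K_S^2\in\{4,8\}$ and its order is $3$ modulo $4$. If the fundamental group has odd order, then the orders of the four eigenspaces of the torsion group add up to $8$, $10$ or $18$ respectively. The proof counts equivariant flat bundles of rank two.
\end{abstract}

\section{Introduction}
This article concerns smooth minimal complex surfaces of general type with $p_g=0$. Many known examples are Galois covers with group $\ZZ/2\times\ZZ/2$, among them the Burniat surfaces and the Inoue surfaces \cite{inoue}. For $K^2=7$, Lee and Shin \cite{leeshin} and Chen, Shin and Zhang \cite{CSZ} list the possible quotients and branch divisors of an involution, and Chen \cite{commuting} studies commuting pairs. For $K^2=8$, Chen and Shin \cite{CS} bound the number of commuting involutions with isolated fixed points.

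A central problem is to find such surfaces with small fundamental group. For $K^2=8$, that is for fake quadrics, Hirzebruch asked whether there is a simply connected one. Borisov and Rito \cite{BR} found a fake quadric with finite fundamental group. Szab\'o \cite{szabo} found one whose group has order $875$, and also simply connected surfaces with $K^2=5$ and $6$. Both of these fake quadrics have commuting involutions. We show that this symmetry always forces torsion.

\begin{thm}\label{thm:nonzero}
Let $S$ be a smooth minimal surface of general type with $p_g(S)=0$ and two distinct commuting involutions. Then $H_1(S,\ZZ)\neq0$.
\end{thm}
\noindent
So no simply connected surface of general type with $p_g=0$ is birational to a bidouble cover of any surface. One involution is not enough: Szab\'o's simply connected surface with $K^2=6$ has an automorphism of order $6$.

We need some notation for the precise results. Let $G=\{1,\sigma_1,\sigma_2,\sigma_3\}$ be the group generated by the two involutions. Let $\chi_0$ be its trivial character and $\chi_i$ the character with kernel $\langle\sigma_i\rangle$. Denote by $T$ the torsion subgroup of $\Pic(S)$, which is isomorphic to $H_1(S,\ZZ)$. If $|T|$ is odd, then
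\[
T=T_0\oplus T_1\oplus T_2\oplus T_3,
\]
where $G$ acts on $T_i$ through $\chi_i$. Theorem~\ref{thm:nonzero} is a consequence of the following.

\begin{thm}\label{thm:main}
Let $S$ be as in Theorem~\ref{thm:nonzero}. Assume that $|T|$ is odd. Then one of the following cases holds:
\begin{enumerate}[\upshape(1)]
\item $K_S^2=2$, and $T\cong\ZZ/5$ or $T\cong(\ZZ/3)^2$;
\item $K_S^2=4$ or $8$, and $|T|\equiv3\pmod4$.
\end{enumerate}
\end{thm}

When the fundamental group is finite, the congruence comes from an equality.

\begin{thm}\label{thm:sum}
Let $S$ be as in Theorem~\ref{thm:main}. Assume that the algebraic fundamental group $\pi_1^{\rm alg}(S)$ is finite. Then there is an integer $\nu\ge0$ such that
\[
|T_0|+|T_1|+|T_2|+|T_3|+4\nu=
\begin{cases}8&\text{if }K_S^2=2,\\10&\text{if }K_S^2=4,\\18&\text{if }K_S^2=8.\end{cases}
\]
If $\pi_1^{\rm alg}(S)$ has odd order, then $\nu=0$.
\end{thm}

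In Section~2 we use Smith theory to reduce to four possibilities for the fixed locus. In Section~3 we deduce the theorems from a count of equivariant flat bundles (Theorem~\ref{thm:count}). Sections~4--7 carry out this count on the quotient surface. Section~8 compares the results with known examples.

The idea of counting flat connections on an orbifold by an instanton invariant of its resolution comes from Kronheimer's work on the Kummer surface \cite{kronheimer}. Zero-dimensional moduli spaces of bundles on surfaces with $p_g=0$ were used by Kotschick \cite{kotschick}. Our computation relies on Mochizuki's wall-crossing formula for pairs \cite{mochizuki}, which extends a method of Thaddeus, and on the Segre numbers of Le Barz and Lehn \cite{lehn}.

\section{The fixed locus}
From here to the end of Section~7 we assume that $|T|$ is odd. Let $R_i$ be the divisorial fixed part of $\sigma_i$, let $k_i$ be the number of its isolated fixed points, and put $R=R_1+R_2+R_3$. Numerical equivalence is denoted by $\sim$.

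\subsection{Known results}
The holomorphic Lefschetz formula gives (see \cite[Lemma~4.2]{DMP} for the first equality)
\begin{equation}\label{eq:lef}
k_i=K_SR_i+4,\qquad \operatorname{tr}\bigl(\sigma_i\mid H^0(S,2K_S)\bigr)=K_SR_i+1 .
\end{equation}
Hence $\dim H^0(S,2K_S)^G=1+(K_S^2+K_SR)/4$, so $K_S^2+K_SR$ is a positive multiple of $4$.

\subsection{Exclusion of common fixed points}
Put $b(R)=\sum_i\dim H^*(R_i,\FF_2)$.

\begin{prop}\label{prop:smith}
The group $G$ has no fixed point, and $K_S^2+K_SR+b(R)\le8$.
\end{prop}
\begin{proof}
Let $k$ be an algebraic closure of $\FF_2$. Then $H^1(S,k)=H^3(S,k)=0$, and $H^2=H^2(S,k)$ has dimension $10-K_S^2$. For $X\in kG$ with $X^2=0$, let $h(X)$ be the dimension of $\ker X/\operatorname{im}X$ on $H^2$. Put $X_i=1+\sigma_i$. Let $X_0$ be a general linear combination of $X_1,X_2$, and put $r=h(X_0)$. Let $a$ be the number of fixed points of $G$.

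\smallskip\noindent\textbf{Step 1:} $\sum_{i=1}^3h(X_i)\le10-K_S^2+2r$.

Free summands of $H^2$ contribute nothing to $h$, so we discard them. On the remaining module, of dimension $d$, the norm element $X_1X_2$ is zero. Thus $X_3=X_1+X_2$. The pencil spanned by $X_1,X_2$ has generic rank $\rho=(d-r)/2$. A nonzero $\rho\times\rho$ minor is a binary form of degree $\rho$. It vanishes at $X_i$ to order at least the drop in rank, which is $(h(X_i)-r)/2$. So $\sum(h(X_i)-r)\le d-r$.

\smallskip\noindent\textbf{Step 2:} $h(X_i)=k_i+\dim H^*(R_i,\FF_2)-2$ for $i=1,2,3$. Moreover $r=a-2$ if $a>0$, and $r\le2$ if $a=0$.

This is the usual argument of Smith theory (compare \cite{edmonds}). Take the cochain complex of an equivariant triangulation and its Tate hypercohomology over $k[X]/(X^2)$. For $X=X_i$ with $i\ge1$, the cells not fixed by $\sigma_i$ span free modules. For $X=X_0$ the same holds for the cells not fixed by $G$. So in each degree the hypercohomology has dimension $k_i+\dim H^*(R_i,\FF_2)$, respectively $a$.

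The spectral sequence has three rows, coming from $H^0,H^2,H^4$, with entries of dimensions $1,h(X),1$. Suppose that there is a fixed point $p$. Restriction to $p$ shows that no differential hits the bottom row. The isomorphism $H^4(S,S\setminus p)\to H^4(S)$ shows that none leaves the top row. So the sequence degenerates. If $X=X_0$ and $a=0$, the abutment is zero, and hence $r\le2$.

\smallskip\noindent\textbf{Step 3:} By \eqref{eq:lef} and Steps 1 and 2,
\[
K_S^2+K_SR+b(R)\le4+2r .
\]
Suppose that $a>0$. Then the right side is $2a$. Each fixed point of $G$ lies on exactly two of the $R_i$, and the involution induced on $R_i$ has at most $\dim H^*(R_i,\FF_2)$ fixed points. So $b(R)\ge2a$, which contradicts $K_S^2+K_SR>0$. Hence $a=0$ and $r\le2$.
\end{proof}

\subsection{The branch divisor}
The three fixed loci are therefore disjoint, and $G/\langle\sigma_i\rangle$ acts freely on that of $\sigma_i$. Let $\epsilon\colon V\to S$ be the blow-up of all isolated fixed points, and let $\pi\colon V\to W=V/G$ be the quotient map. Then $W$ is smooth with $p_g(W)=q(W)=0$. The branch divisor of $\pi$ is the disjoint union of the image $B$ of $R$ and of $l=6+K_SR/2$ nodal curves $N_1,\dots,N_l$. We have
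\[
\pi^*(2K_W+B)=2\epsilon^*K_S,\qquad 4K_W^2=(K_S-R)^2,\qquad B^2=R^2 .
\]

\begin{lem}\label{lem:even}
The torsion subgroup of $\Pic(W)$ is $T_0$. A nonzero sum of distinct branch components is divisible by $2$ in $\Num(W)$ if and only if it is the branch divisor of one of the three covers $V/\sigma_i\to W$.
\end{lem}
\begin{proof}
As $G$ is generated by elements with fixed points, $\pi_1(V)\to\pi_1(W)$ is onto. So the torsion of $\Pic(W)$ injects into $T_0$. Conversely, an element of $T_0$ has a linearization of odd order, and therefore descends. In particular, divisibility by $2$ is the same in $\Num(W)$ and in $\Pic(W)$. A double cover of $W$ branched on such a sum induces an \'etale double cover of $V$, which must be trivial.
\end{proof}

\begin{prop}\label{prop:cases}
One of the following cases holds. In the last two, $B$ is a smooth rational curve.
\[
\begin{array}{c|c|c|c|c|c}
&K_S^2&R&K_W^2&l&B\\\hline
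\mathrm{(a)}&8&0&2&6&B=0\\
\mathrm{(b)}&4&0&1&6&B=0\\
\mathrm{(c)}&4&\text{two $(-2)$-curves}&0&6&B^2=-4\\
\mathrm{(d)}&2&\text{two $(-3)$-curves}&-2&7&B^2=-6
\end{array}
\]
\end{prop}
\begin{proof}
If $R=0$ we get (a) or (b). A nonzero $R_i$ has a free involution, so it contributes at least $4$ to $b(R)$. Thus if $R\ne0$, then $K_S^2+K_SR=4$ and $b(R)=4$. We may assume that $R=R_1$. It consists of two rational curves exchanged by $G$, or of one elliptic curve. Since $k_1$ is even, $K_SR=0$ or $2$. This gives (c) or (d), unless $K_S^2=K_SR=2$ and $R$ is elliptic.

In that case $K_W^2=-1$, and $K_W,\,2K_W+B,\,N_1,\dots,N_7$ are orthogonal with squares $-1,2,-2,\dots,-2$. By Lemma~\ref{lem:even} their span has index $4$ in its primitive closure, whose discriminant group is then $(\ZZ/2)^4$. But $\Num(W)$ is unimodular of rank $11$, so the orthogonal complement has the same discriminant group and rank $2$. This is impossible.
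\end{proof}

In cases (c) and (d) we write $B^2=-2m$, so $m=2$ or $3$. The nonzero sums in Lemma~\ref{lem:even} then consist of four nodal curves, or of $B$ and $l-2$ nodal curves.

\section{Flat bundles}
\subsection{The count}
Let the quaternion group $Q_8$ act on $S$ through $Q_8/\{\pm1\}\cong G$, and let $U$ be its irreducible representation of dimension $2$. A \emph{twisted bundle} is a $Q_8$-linearized vector bundle $\mE$ of rank $2$ on $S$ such that $-1\in Q_8$ acts as $-\mathrm{id}$, $\det\mE$ is equivariantly trivial, and $c_2(\mE)=0$. An example is $U\otimes\O_S$.

A saturated subsheaf $\O_S(D)\subset\mE$ satisfies $D^2\ge0$. By the index theorem, either $D\sim0$, or $D$ has nonzero degree of one fixed sign on all nef and big classes. So slope semistability of $\mE$ does not depend on the nef and big class used. We call $\mE$ \emph{flat} if it is semistable.

A flat $\mE$ has no invariant line subbundle of degree zero. Indeed, such a subbundle would lie in $T_0$ and be $G$-linearizable, so $-1$ would act trivially in each of its $Q_8$-linearizations. Thus flat twisted bundles are stable as equivariant bundles.

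Let $\mF$ be their moduli scheme. It has the usual perfect obstruction theory, with virtual tangent complex $R\Gamma(S,\ad\mE)^G[1]$. Proposition~\ref{prop:transfer} below shows that $\mF$ is projective of virtual dimension $0$. Put
\[
\lambda=15,\ 7,\ 7,\ 5\qquad\text{in cases (a), (b), (c), (d)}.
\]

\begin{thm}\label{thm:count}
$\deg[\mF]^{\vir}=\lambda+1-|T_0|$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:sum}, assuming Theorem~\ref{thm:count}]
The character group $\widehat G$ acts on $\mF$ by tensor product. The obstruction theory is equivariant, since it depends only on $\PP(\mE)$.

We first find the fixed points of $\chi_i$ for $i\ge1$. An isomorphism $\mE\cong\mE\otimes\chi_i$ is an automorphism $\phi$ of the underlying bundle on which $G$ acts through $\chi_i$. Its trace is zero, so it splits $\mE$ as $\eta\oplus\eta^{-1}$. By semistability $\eta$ is torsion, and then $\eta\in T_i$. If $\eta$ is trivial, then $\mE=U\otimes\O_S$. Each pair $\{\eta,\eta^{-1}\}$ of nontrivial elements gives exactly two twisted bundles. They are induced from the two linearizations of $\eta$, under the cyclic group of order $4$ over $\sigma_i$, in which $-1$ acts as $-\mathrm{id}$. So $\chi_i$ has $|T_i|$ fixed points.

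At such a point $\chi_i$ acts on the obstruction theory through conjugation by $\phi$. The fixed part comes from $R\Gamma(S,\O_S\cdot\phi)^G$, which is zero as $p_g=q=0$. The moving part has virtual rank $0$ and eigenvalue $-1$. So the point contributes $1$ to the virtual Lefschetz number of $\chi_i$. The virtual Kawasaki--Riemann--Roch formula \cite{tonita} therefore reads
\[
\chi\bigl([\mF/\widehat G],\O^{\vir}\bigr)=\tfrac14\bigl(\lambda+1-|T_0|+|T_1|+|T_2|+|T_3|\bigr).
\]
The left side is an integer. Since $\lambda$ and all the $|T_i|$ are odd, we get
\[
|T|\equiv1+\sum_{i=0}^3(|T_i|-1)\equiv-\lambda-2\equiv\lambda\pmod4 .
\]
This proves Theorem~\ref{thm:main} for $K_S^2=4,8$.

Now assume that $\pi_1^{\rm alg}(S)$ is finite. The corresponding cover of $S$ is regular. By Malcev's theorem every linear representation of $\pi_1(S)$ factors through $\pi_1^{\rm alg}(S)$. If the underlying bundle of $\mE\in\mF$ is stable, it comes from an irreducible unitary representation \cite{donaldson}. Otherwise it is an extension of torsion line bundles, which splits. In both cases $H^1(S,\ad\mE)=0$. So $\mF$ consists of $\lambda+1-|T_0|$ reduced points.

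The split bundles have no invariant summand, so they are those found above. There are $1+\sum_{i=1}^3(|T_i|-1)$ of them. The group $\widehat G$ acts freely on the stable ones, say with $\nu$ orbits. Hence $\sum_{i=0}^3|T_i|+4\nu=\lambda+3$. A group of odd order has no irreducible representation of dimension $2$. This proves Theorem~\ref{thm:sum}.

Finally let $K_S^2=2$. By Reid's theorem $\pi_1^{\rm alg}(S)$ has order at most $9$ (see \cite{MP}). Its abelianization has odd order, so its order is odd. Thus $\sum|T_i|=8$, and the four orders are $5,1,1,1$ or $3,3,1,1$ up to permutation.
\end{proof}

\subsection{Transfer to $W$}
For a sheaf of rank $2$ put $\Delta(E)=4c_2(E)-c_1(E)^2$. Set $P=K_W$ if $B=0$, and $P=K_W+(1-\frac1m)B$ otherwise. Then $\pi^*P$ is $\epsilon^*K_S$ in cases (a)--(c) and $\epsilon^*(K_S+\frac13R)$ in case (d). So $P$ is nef and big, and it is orthogonal to every branch component $\Gamma$.

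Write $\Gamma^2=-2m_\Gamma$. Over $\Gamma$ lie two rational curves of square $-m_\Gamma$. Let $E$ be a bundle on $W$ with $E|_\Gamma=\O(a_\Gamma)\oplus\O(a_\Gamma+j_\Gamma)$, where $j_\Gamma\ge0$. Let $\widetilde E$ be the kernel of the map from $\pi^*E$ onto the sum of the quotients $\O(a_\Gamma)$ on all ramification curves. The Chern classes of an elementary transformation give
\begin{equation}\label{eq:disc}
\Delta(\widetilde E)=4\Delta(E)-2\sum_\Gamma(2j_\Gamma-m_\Gamma).
\end{equation}

The quotient $(\PP(U)\times V)/G$ is a $\PP^1$-bundle outside the branch divisor. Near $\Gamma$, let the inertia group act on $U$ by $\pm\operatorname{diag}(1,-1)$ and take the invariant direct image. This extends the $\PP^1$-bundle across $\Gamma$, with $j_\Gamma=m_\Gamma$. The Brauer group of $W$ is the torsion of $H^3(W,\ZZ)$, which has odd order. So the extension is $\PP(F)$ for a vector bundle $F$. We have $\widetilde F=U\otimes\mL$ for a $Q_8$-linearized line bundle $\mL$. By \eqref{eq:disc},
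\[
\Delta:=\Delta(F)=\tfrac12\sum m_\Gamma=3,\ 3,\ 4,\ 5\qquad\text{in cases (a), (b), (c), (d)}.
\]

Put $A=c_1(F)$ and $n=c_2(F)$. Note that every $AN_j$ is odd. We may twist $F$ by a line bundle. We may also change the sign along $B$, which changes $A$ by $B$. In Sections~5--7 we make these choices so that
\begin{equation}\label{eq:norm}
\chi(F)=1,\qquad AP>2K_WP,\qquad AB=3m-4\ \text{ if }B\neq0 .
\end{equation}

Choose a general ample class $H$ close to $P$. Walls are locally finite in the positive cone. So we may assume that for every $\xi\in A+2\Pic(W)$ with $\xi^2\ge-\Delta$, the number $\xi H$ is nonzero, and has the sign of $\xi P$ when $\xi P\ne0$. Let $\mM$ be the moduli scheme of $H$-stable torsion-free sheaves of rank $2$ with determinant $A$ and $c_2=n$. It is projective, of virtual dimension $\Delta-3$. For a family $E$ of such sheaves put
\[
\alpha(E)=1\ \text{ if }B=0,\qquad
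\alpha(E)=c_{m-1}\bigl(R\Gamma(B,E|_B(-m))^\vee\bigr)\ \text{ otherwise}.
\]
The complex has rank $m-2$, so $\alpha$ is unchanged by twisting with a line bundle from the base.

We will use Siebert's theorem \cite{siebert}: on a projective scheme, the virtual class depends only on the $K$-theory class of the virtual tangent complex.

\begin{prop}\label{prop:transfer}
The scheme $\mF$ is a closed subscheme of $\mM$, its virtual dimension is $0$, and
\[
\deg[\mF]^{\vir}=\int_{[\mM]^{\vir}}\alpha .
\]
\end{prop}
\begin{proof}
Let $E\in\mM$, let $E'=E^{\vee\vee}$, and let $\ell$ be the length of $E'/E$. Then $E'$ is $P$-semistable, so $\widetilde{E'}$ is $\pi^*P$-semistable. Bogomolov's inequality and \eqref{eq:disc} give
\[
0\le\Delta(\widetilde{E'})=-16\ell-4\sum_\Gamma(j_\Gamma-m_\Gamma).
\]
Each $j_\Gamma-m_\Gamma$ is even. It is nonnegative for nodal curves and at least $-2$ for $B$. Hence $E$ is locally free and $j_B\in\{m-2,m\}$.

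Let $\mM'$ be $\mM$ if $B=0$, and the degeneracy scheme $\{h^1(E|_B(-m))\ne0\}=\{j_B=m\}$ otherwise. For $E\in\mM'$ we have $j_\Gamma=m_\Gamma$ for all $\Gamma$. Then $\widetilde E\otimes\mL^{-1}$ has trivial determinant and $c_2=0$, and it is trivial on each ramification curve. So it is the pull-back of a flat twisted bundle.

Conversely let $\mE\in\mF$. On a ramification curve, $\epsilon^*\mE$ is the sum of two eigenlines with eigenvalues $\pm\sqrt{-1}$ and degrees $\pm e$, where $e\ge0$. The elementary transformation along the quotient of degree $-e$ is $\pi^*P$-semistable and has discriminant $m_\Gamma-4e$. So $e=0$. Twist $\epsilon^*\mE\otimes\mL$ by the ramification divisor and take the invariant direct image. This gives a bundle $E$ with $j_\Gamma=m_\Gamma$ and $\widetilde E=\epsilon^*\mE\otimes\mL$. It is $P$-stable, because $\mE$ is equivariantly stable, so it lies in $\mM'$. The two constructions work in families and are mutually inverse. Thus $\mF\cong\mM'$.

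The invariant direct image of $\ad\widetilde E$ is the kernel of the natural surjection $\ad E\to\bigoplus\O_\Gamma(-m_\Gamma)$. So the virtual tangent classes of $\mF$ and $\mM$ agree if $B=0$. Otherwise they differ by the bundle with fibres $H^1(B,\O(-m))$. This is the normal bundle of the smooth stratum $j=m$, of codimension $m-1$, in the stack of bundles on $B$. By Siebert's theorem $[\mF]^{\vir}$ is the Gysin pull-back of $[\mM]^{\vir}$ along this stratum. By the Porteous formula the class of the stratum is $\alpha$.
\end{proof}

\section{Stable pairs}
\subsection{Known results}
Consider pairs $(E,s)$, where $E$ is torsion-free of rank $2$ on $W$ with determinant $A$ and $c_2=n$, and $s$ is a nonzero section. For $\delta>0$, such a pair is $\delta$-stable if every rank one subsheaf $E_1$ satisfies $H(2c_1(E_1)-A)<\delta$, and satisfies $H(2c_1(E_1)-A)<-\delta$ when it contains $s$.

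Outside finitely many critical values of $\delta$, the stable pairs form a projective scheme $\mP^\delta$ with virtual tangent complex $\RHom([\O\to E],E)$. We use two facts from \cite{mochizuki}; see also \cite[Sections~5 and 6]{BLM}.

\begin{enumerate}[\upshape(i)]
\item For small $\delta$, the map $\mP^\delta\to\mM$ is the virtual projective bundle of $R\Gamma(E)$, provided that $H^2(E)=0$ for all $E\in\mM$. By \eqref{eq:norm} this vanishing holds and $\chi(E)=1$. So $\alpha$ has the same integral over both virtual classes.

\item A critical value has the form $\delta=H\xi$, where $\xi=A-2C$, the class $C\in\Pic(W)$ is effective or zero, and $\xi^2\ge-\Delta$. When $\delta$ increases through this value, $\int_{[\mP^\delta]^{\vir}}\alpha$ increases by the sum, over all such $C$ and all $n_1+n_2=(\xi^2+\Delta)/4$, of
\[
w(C,n_1,n_2)=\int_{[\mP(C,n_1)]^{\vir}\times W^{[n_2]}}\Res_{t=0}\frac{\alpha(E_1\oplus E_2e^t)}{\operatorname{Eu}(\mN_+e^t+\mN_-e^{-t})} .
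\]
Here $\mP(C,n_1)$ parametrizes the sheaves $E_1=I_{Z_1}(C)$ with a nonzero section, $E_2=I_{Z_2}(A-C)$, and $Z_i$ has length $n_i$. The symbol $e^t$ is a formal line bundle with first Chern class $t$, and
\[
\mN_+=R\Gamma(E_2)-\RHom(E_1,E_2),\qquad \mN_-=-\RHom(E_2,E_1).
\]
\end{enumerate}

Put $L=K_W+A$, and let $s_j$ be the component of degree $j$ of $1/c\bigl((L^{[n]})^\vee\bigr)$ on the Hilbert scheme $W^{[n]}$. By \cite[Section~4]{lehn},
\begin{equation}\label{eq:lehn}
2\int_{W^{[2]}}s_4=d_1^2-d_2,\qquad 6\int_{W^{[3]}}s_6=d_1^3-3d_1d_2+2d_3,
\end{equation}
where $d_1=L^2$ and
\[
d_2=10L^2+5LK_W+K_W^2-c_2(W),\qquad d_3=112L^2+96LK_W+28K_W^2-20c_2(W).
\]

\subsection{The walls and the last chamber}
\begin{lem}\label{lem:vanish}
If $\chi(\O_W(C))\le0$, then $w(C,n_1,n_2)=0$.
\end{lem}
\begin{proof}
Let $h$ be the hyperplane class of $|C|$. The scheme $\mP(C,n_1)$ is the zero scheme of a section of $\O(C)^{[n_1]}(h)$ on $|C|\times W^{[n_1]}$. Since $C$ is effective and $p_g(W)=0$, we have $H^2(C)=0$. So the virtual tangent class is that of this zero scheme minus $H^1(C)\otimes\O(h)$. The virtual class is therefore divisible by $h^{h^1(C)}$. This is zero because $h^1(C)\ge h^0(C)>\dim|C|$.
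\end{proof}

Call a nonzero effective class $C$ \emph{relevant} if
\[
C^2\ge K_WC,\qquad (A-2C)^2\ge-\Delta,\qquad 2PC\le PA .
\]
Let $\mP$ be $\mP^\delta$ for $\delta$ slightly smaller than $HA$. By Proposition~\ref{prop:transfer}, (i), (ii) and Lemma~\ref{lem:vanish},
\begin{equation}\label{eq:master}
\deg[\mF]^{\vir}=\int_{[\mP]^{\vir}}\alpha-\sum_{C\text{ relevant}}\ \sum_{n_1,n_2}w(C,n_1,n_2).
\end{equation}

\begin{lem}\label{lem:last}
The scheme $\mP$ parametrizes the lines in $\Ext^1(I_Z(A),\O_W)$ for $Z\in W^{[n]}$. Its universal sheaf is an extension of $I_Z(A)\otimes\O(-h)$ by $\O$, where $h$ is the tautological class. The push-forward of $h^j\cap[\mP]^{\vir}$ to $W^{[n]}$ is $s_{j+\chi(L)-n+1}$.
\end{lem}
\begin{proof}
For this $\delta$, stability says that $E/\O s$ is torsion-free, hence equal to some $I_Z(A)$, and that no subsheaf of finite colength of $I_Z(A)$ lifts to $E$. The second condition means that the extension is not split, because $\Ext^1(Q,\O_W)=0$ for $Q$ of finite length.

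Represent $\RHom(I_Z(A),\O)[1]$ by a map of bundles $\mathcal A\to\mathcal B$ on $W^{[n]}$. By Serre duality $\mathcal A-\mathcal B=(L^{[n]})^\vee-\chi(L)$ in $K$-theory. The scheme $\mP$ is the zero scheme of a section of $\mathcal B(h)$ on the bundle of lines in $\mathcal A$. From the universal extension, its virtual tangent class is
\[
-\RHom(I_Z,I_Z)+(\mathcal A-\mathcal B)(h)=T_{W^{[n]}}-\O+\mathcal A(h)-\mathcal B(h).
\]
This is the virtual tangent class of the zero scheme. The formula follows from Siebert's theorem and the push-forward formula for a projective bundle.
\end{proof}

In the next three sections we write $K=K_W$ and prove Theorem~\ref{thm:count} by evaluating \eqref{eq:master}.

\section{The case $B=0$}
Here $P=K$ and $\kappa:=K^2\in\{1,2\}$.

\paragraph{The choice of $F$.}
The lattice $K^\perp\subset\Num(W)$ is even and negative definite, of rank $9-\kappa$ and discriminant $\kappa$. So it is $E_{9-\kappa}(-1)$. Put $\zeta=A-2K$. Since $\Delta=3$ we have $\zeta^2\equiv1\pmod4$, so $K\zeta$ is odd. After twisting $F$ we may assume that $K\zeta=1$.

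The squared covering radii of $E_8$ and $E_7$ are $1$ and $3/2$ \cite[Chapter~4]{conway}. Twisting by $K^\perp$, we can therefore arrange that $-6<\zeta^2\le1$. If $\zeta^2=1$ then $\zeta\sim K$, which is impossible as $\zeta N_1$ is odd. So $\zeta^2=-3$. Hence
\[
A^2=4\kappa+1,\qquad KA=2\kappa+1,\qquad n=\kappa+1,
\]
and \eqref{eq:norm} holds.

\paragraph{The last chamber.}
We have $L^2=9\kappa+3$, $LK=3\kappa+1$, $c_2(W)=12-\kappa$ and $\chi(L)=3n-1$. By Lemma~\ref{lem:last}, $\deg[\mP]^{\vir}=\int s_{2n}$. For $\kappa=1$ we find $(d_1,d_2)=(12,130)$, and \eqref{eq:lehn} gives $7$. For $\kappa=2$ we find $(d_1,d_2,d_3)=(21,237,2880)$, and \eqref{eq:lehn} gives $15$.

\paragraph{The walls.}
A relevant class satisfies $0\le KC\le\kappa$. By the index theorem
\[
\kappa\,KC\le\kappa\,C^2\le(KC)^2\le\kappa\,KC .
\]
So $C\sim K$, that is $C=K+\eta$ with $\eta\in T_0$. This class is effective exactly when $\eta\neq0$. Then $\xi\sim\zeta$ and $n_1=n_2=0$. Since $\chi(C)=1$, the virtual class of $\mP(C,0)=|C|$ is a point. The ranks of $\mN_+$ and $\mN_-$ are $\chi(K+\zeta)-\chi(\zeta)=1$ and $-\chi(-\zeta)=0$. So each of these $|T_0|-1$ classes has $w=\Res(1/t)=1$. This proves Theorem~\ref{thm:count} in cases (a) and (b).

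\section{The case $B^2=-4$}
Here $K^2=0$, $KB=2$, $P=K+\frac12B$ and $P^2=1$. By Lemma~\ref{lem:even}, $B$ is primitive in $\Num(W)$.

\paragraph{The choice of $F$.}
The classes of even degree on $B$ project orthogonally onto a unimodular lattice $\Lambda\subset B^\perp\otimes\mathbb Q$ of rank $9$. The vector $P$ is characteristic in $\Lambda$, so $\Lambda=\ZZ P\oplus E_8(-1)$.

Twist $F$ so that $AB\equiv2\pmod4$. Since $\Delta=4$, the projection $A'$ of $A$ then satisfies $A'^2\equiv1\pmod4$. Arguing in $\Lambda$ as in Section~5, we may assume that $A'=2P+\zeta$ with $P\zeta=1$ and $\zeta^2=-3$. Changing $A$ by a multiple of $B$, we get $AB=2$. Hence
\[
A^2=4,\qquad KA=2,\qquad PA=3,\qquad n=2,
\]
and \eqref{eq:norm} holds.

\paragraph{The last chamber.}
We have $L^2=8$, $LK=2$, $LB=4$ and $\chi(L)=4$. Let $D_B\subset W^{[2]}$ be the divisor of subschemes meeting $B$. The universal extension gives $\alpha=h+D_B$. By \eqref{eq:lehn}, $\int s_4=(64-78)/2=-7$. On the blow-up of the diagonal of $W\times W$, with exceptional divisor $\Xi$, the bundle $L^{[2]}$ has Chern roots $\mathrm{pr}_1^*L$ and $\mathrm{pr}_2^*L-\Xi$. This gives
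\[
\int s_3D_B=(L^2-4)\,LB-KB=14 .
\]
By Lemma~\ref{lem:last}, $\int_{[\mP]^{\vir}}\alpha=-7+14=7$.

\paragraph{The walls.}
Let $C$ be relevant, and put $y=2PC\in\{0,1,2,3\}$ and $c=BC$. Then $KC=(y-c)/2$, so $c\equiv y\pmod2$. By the index theorem
\[
\tfrac12(y-c)\le C^2\le\tfrac14(y^2-c^2),\qquad\text{so}\qquad |c-1|\le|y-1| .
\]

Suppose that $y=3$. Then $\xi P=0$ and every $\xi N_j$ is odd, so $-4\le\xi^2\le-3-(c-1)^2$. Hence $c=1$ and $n_1=n_2=0$. Both $E_1$ and $E_2$ have degree $1$ on $B$. Thus $\alpha=0$ and $w=0$.

If $y\le2$, parity forces equality throughout, and $C\sim\frac y2P-\frac c4B$. As $C\not\sim0$ and $B$ is primitive, the only possibilities are $C\sim K$ and $C\sim\frac12K$. In both, $\chi(C)=1$ and the virtual class of $|C|$ is a point.

There are $|T_0|-1$ effective classes $C\sim K$. For them $\xi^2=-4$, so $n_1=n_2=0$. We have $\chi(A-C)=0$, $\chi(\xi)=-2$ and $\chi(-\xi)=0$. The bundle $E_2$ has degree $0$ on $B$, so $\alpha=t$. Thus $w=\Res(t/t^2)=1$.

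Let $C\sim\frac12K$, and put $D=A-C$. Then $\xi^2=0$, so $n_1+n_2=1$. We have
\[
\chi(D)=1,\quad\chi(\xi)=0,\quad\chi(-\xi)=2,\qquad CB=DB=1,\quad\xi B=0 .
\]
In both terms $\alpha$ is the class of $B$ on $W^{[1]}=W$. For $(n_1,n_2)=(1,0)$ the virtual class is the curve class $C$, and $\mN_+,\mN_-$ have ranks $2,-1$. So $w=-CB=-1$. For $(n_1,n_2)=(0,1)$ we have
\[
\mN_+=1-\O(D)+\O(\xi),\qquad \mN_-=\O(-K-\xi)-2 .
\]
Therefore
\[
w=\int_B\Res_{t=0}\frac{-t(t+D)}{(t+\xi)(t+K+\xi)}=(K+2\xi-D)B=1 .
\]
The two terms cancel. This proves Theorem~\ref{thm:count} in case (c).

\section{The case $B^2=-6$}
Here $K^2=-2$ and $KB=4$. The class $M=2K+B$ is nef, with $M^2=2$ and $KM=0$, and $3P=2M-K$. So $W$ has Kodaira dimension at most $0$. As $\Pic(W)$ has no $2$-torsion, $W$ is rational and $T_0=0$.

\paragraph{The lattice.}
The classes $M,K,N_1,\dots,N_7$ are orthogonal of square $\pm2$. Let $2^r$ be the index of their span in its primitive closure. Since $M-B=2K$, Lemma~\ref{lem:even} gives $r\le3$. The orthogonal complement has rank $3$ and discriminant group $(\ZZ/2)^{9-2r}$. So $r=3$, and the complement has an orthogonal basis $N_8,N_9,N_{10}$ of classes of square $-2$.

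Thus $\Pic(W)$ consists of the classes
\[
\tfrac12\Bigl(xM+yK+\sum_{j=1}^{10}z_jN_j\Bigr)
\]
whose integer coordinates lie, modulo $2$, in a self-dual binary code of length $12$. We need two properties of this code.
\begin{enumerate}[\upshape(1)]
\item It projects onto the five coordinates $x,y,z_8,z_9,z_{10}$. Indeed it has dimension $6$, and the kernel has dimension $1$ by Lemma~\ref{lem:even}.
\item Among its words with $z_8=z_9=z_{10}=0$ there is one with $x=1$, by Lemma~\ref{lem:even}, and one with $y=1$, because $r=3$.
\end{enumerate}

\paragraph{The choice of $F$.}
The coordinates $x,z_1,\dots,z_7$ of $A$ are odd. Since $\Delta=5$, we get $y^2+z_8^2+z_9^2+z_{10}^2\equiv4\pmod8$. So these four coordinates have the same parity. They are odd, since otherwise $B+N_1+\dots+N_7$ would be divisible by $2$. By (1) we can twist $F$ so that $x=3$, $y=1$ and all $z_j=\pm1$. Hence
\[
A^2=-1,\qquad KA=-1,\qquad AB=5,\qquad PA=\tfrac73,\qquad n=1,
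\]
and \eqref{eq:norm} holds.

\paragraph{The last chamber.}
We have $L^2=-5$, $LB=9$ and $\chi(L)=0$. By Lemma~\ref{lem:last} we may integrate over $W^{[1]}=W$ and put $h=L$. Up to a trivial summand, the class of $R\Gamma(B,E|_B(-3))$ is
\[
\bigl(3-\O_B(2)\bigr)\otimes\O(-L)=3\,\O(-L)-\O_B(-7).
\]
The total Chern class of $\O_B(-7)$ is $1+B+[\mathrm{pt}]$. Therefore
\[
\int_{[\mP]^{\vir}}\alpha=3L^2+3LB+B^2-1=5 .
\]

\paragraph{The walls.}
Let $C$ be relevant, with coordinates $x,y,z_j$, and put $z=\sum z_j^2$. Then $x=MC\ge0$ and $z\equiv x+y\pmod2$. The conditions $C^2\ge KC$ and $2PC\le PA$ read
\[
z+(y-1)^2\le x^2+1,\qquad 2x+y\le3 .
\]
All ten $N_j$-coordinates of $\xi=A-2C$ are odd. The possibilities for $(x,y)$ are as follows.
\begin{itemize}
\item $(0,0)$ or $(0,2)$. Then $C=0$ or $C=K$, and neither is relevant.
\item $(2,-1)$. Then $\xi^2\le-9$, so $C$ is not relevant.
\item $(1,0)$ or $(0,1)$. Then $2C=M\pm N_j$ or $2C=K\pm N_j$. By (2) and self-duality, $j\le7$. The first equality contradicts Lemma~\ref{lem:even}. The second would make $K$ effective.
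\item $(1,1)$. Then $\xi^2\le-5$, so $n_1=n_2=0$. The degrees of $E_1,E_2$ on $B$ are $3,2$. So $\alpha$ is the second Chern class of a line bundle, and $w=0$.
\end{itemize}
Thus $\deg[\mF]^{\vir}=5$. This completes the proof of Theorem~\ref{thm:count}.\qed

\section{Examples and questions}
All three values of $K^2$ in Theorem~\ref{thm:main} occur. The examples below are not used in the proofs, so they also test Theorem~\ref{thm:sum}.

For $K^2=2$, take the surface
\[
\sum x_iy_i=0,\qquad \Bigl(\sum x_i^3\Bigr)\Bigl(\sum y_i^3\Bigr)=c\,x_0x_1x_2y_0y_1y_2
\]
in $\PP^2\times\PP^2$ with $c$ general, and its free quotient by $(\ZZ/3)^2$ \cite{MP}. The exchange of the two factors and the exchange of the indices $1,2$ induce commuting involutions on the quotient. The orders of the $T_i$ are $1,1,3,3$. In particular, the congruence of Theorem~\ref{thm:main}(2) does not extend to $K^2=2$.

For $K^2=4$, Szab\'o \cite[\S6.12]{szabo} gives a Godeaux surface with two $D_4$ points. The fundamental group of its smooth locus is the product of $\ZZ/2$ and the dihedral group of order $14$. The resolution of the associated bidouble cover has fundamental group $\ZZ/7$, and $1+1+1+7=10$.

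For $K^2=8$, the fake quadric of \cite[Theorem~1.1]{szabo} has $|\pi_1|=875$ and $T\cong(\ZZ/5)^2\oplus\ZZ/7$, and $1+5+5+7=18$. In \cite[\S6.11]{szabo} there are also fake quadrics with $|\pi_1|=91125$ for which two of the three quotients $S/\sigma_i$ are simply connected. For these, three of the $T_i$ vanish, and Theorem~\ref{thm:sum} gives $T\cong\ZZ/15$.

In general, if $\pi_1^{\rm alg}(S)$ has odd order, Theorem~\ref{thm:sum} leaves only the following possibilities.
\[
\begin{array}{c|l}
K_S^2&|H_1(S,\ZZ)|\\\hline
2&5,\ 9\\
4&7,\ 15,\ 27\\
8&15,\ 39,\ 55,\ 63,\ 99,\ 135,\ 147,\ 175,\ 243,\ 315,\ 375
\end{array}
\]

\begin{ques}
Which of these orders occur? Does case (c) of Proposition~\ref{prop:cases} occur?
\end{ques}

The method needs the irreducible representation $U$, so it says nothing about surfaces with a cyclic automorphism group. In particular, it does not settle Hirzebruch's question.

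\end{document}
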